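\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Vhi}{V_{\rm hi}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hierarchical Anderson-Bernoulli model]{A short proof of Anderson localization for the hierarchical Anderson-Bernoulli model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

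\begin{abstract}
We give a short proof of the theorem of Liu, Shi and Zhang that the hierarchical Anderson-Bernoulli model on $\Z^d$ exhibits Anderson localization and dynamical localization below the barrier height. One argument covers every $d\geq1$, without the extra conditions on the barriers that their proof needs for $d\geq4$. The Wegner estimate comes from double counting single-site flips, using the symmetry of the Hamiltonian and a rank inequality. It needs no induction on scales, no martingale, no Sperner-type lemma, and no unique continuation beyond the elementary cone property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and related results}

Anderson localization \cite{And58} means pure point spectrum with exponentially decaying eigenfunctions. Its proofs by multiscale analysis \cite{FS83,FMSS85,vDK89} rest on a Wegner estimate, which says that a given energy is unlikely to be very close to the spectrum of a finite block. If the single-site law has a bounded density, one gets this estimate by averaging over one site. For the Anderson-Bernoulli model (ABM), where the potential takes two values, that averaging is not available.

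The one-dimensional ABM was treated by Carmona, Klein and Martinelli \cite{CKM87}. In higher dimensions, Bourgain \cite{Bou04} and Bourgain and Kenig \cite{BK05} developed a method based on Sperner's lemma. It requires an eigenfunction to be not too small at many sites, and so calls for a unique continuation theorem. Suitable theorems, and with them localization at the spectral edge, were obtained on $\Z^2$ by Ding and Smart \cite{DS20}, on $\Z^3$ by Li and Zhang \cite{LZ22}, and recently in all dimensions by Li, Liu and Zhang \cite{LLZ26}.

The hierarchical model goes back to Jona-Lasinio, Martinelli and Scoppola \cite{JLMS84,JLMS85}. Its potential consists of wells separated by barriers of rapidly growing width. They showed that a particle can tunnel over arbitrarily long distances when the wells are arranged symmetrically, and that weak noise with an absolutely continuous law localizes it.

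For Bernoulli noise, localization was proved by Liu, Shi and Zhang \cite{LSZ26}, in two different ways. For $d\leq3$ they combine unique continuation with the Sperner argument of \cite{DS20}. For $d\geq4$ they iterate Schur complements, following \cite{IM16,Imb21}, to remove resonant eigenvalues one scale at a time, and they control this process with a martingale. The second proof needs high barriers, $h>h_0(d)$, and the relation $\alpha>N$ between barrier width and well density. It is pointed out in \cite[Section 1.2]{LLZ26} that the probabilistic unique continuation principle proved there removes the condition $\alpha>N$. That principle is itself the main work of \cite{LLZ26}.

The purpose of this paper is to give an elementary proof, the same for all dimensions and parameters. The only result we quote without proof, apart from textbook facts, is Shnol's theorem on generalized eigenfunctions.

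\subsection{The deterministic hierarchical potential}

We use the model of \cite[Section 1.2]{LSZ26}. Fix $d_0>1$, $\alpha>1$, an integer $N\geq1$, and a height $h>0$. Distances on $\Z^d$ are taken in the $\ell^\infty$-norm $|\cdot|$. Put
\[
d_{k+1}=d_k^{\alpha},\qquad Q_L(j)=\{x\in\Z^d:\ |x-j|\leq L\},\qquad \Lambda_k(j)=Q_{2\lfloor 3d_k\rfloor}(j).
\]
For $V:\Z^d\to\{0,h\}$, the points of $\mcW=\{x:\ V(x)=0\}$ are called \emph{wells}.

\begin{Def}\label{def:hier}
For $k\geq1$, $V$ is \emph{$(k,N)$-hierarchical in $\Lambda_k(j)$} if $\mcW\cap\Lambda_k(j)$ is a union of at most $N$ \emph{pieces} $C^1,C^2,\dots$ at mutual distances at least $2d_k$, where $C^1\subset\Lambda_{k-1}(j)$ and
\begin{itemize}
\item if $k=1$, each piece has diameter at most $4\lfloor 3d_0\rfloor$;
\item if $k\geq2$, each $C^s$ lies in a block $\Lambda_{k-1}(j_s)\subset\Lambda_k(j)$ in which $V$ is $(k-1,N)$-hierarchical, with $j_1=j$.
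\end{itemize}
We call $V$ \emph{hierarchical} if it is $(k,N)$-hierarchical in $\Lambda_k(0)$ for every $k\geq1$.
\end{Def}

The block $\Lambda_k(j)$ has diameter at most $12d_k$. If $V$ is $(k,N)$-hierarchical in it, then by induction
\begin{equation}\label{eq:Mk}
\#(\mcW\cap\Lambda_k(j))\leq M_k:=(12d_0+1)^dN^k .
\end{equation}

\subsection{Main results}

Let $\Delta f(x)=\sum_{y\sim x}f(y)$, where $y\sim x$ means that $x$ and $y$ are nearest neighbors. Let $\Vhi$ be a hierarchical potential, and let the variables $\omega(x)$, $x\in\Z^d$, be independent and uniform on $\{0,1\}$. The hierarchical ABM is the operator
\[
H=H(\omega)=2d-\Delta+\Vhi+\beta\omega\qquad\text{on }\ell^2(\Z^d).
\]

\begin{thm}\label{thm:AL}
Let $d\geq1$, $\beta>0$ and $h>4d+\beta$, and let $d_0>1$, $\alpha>1$, $N\geq1$ be arbitrary. Almost surely, the spectrum of $H(\omega)$ in $[0,h)$ is pure point, and the corresponding eigenfunctions decay exponentially.
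\end{thm}

\begin{thm}\label{thm:DL}
Under the same assumptions there is $c=c(d,h,\beta)>0$ such that, almost surely, for all $x,y\in\Z^d$,
\[
\sup_{t\in\R}\big|\big(e^{-itH}P_{[0,h)}(H)\delta_y\big)(x)\big|\leq C(\omega,y)\,e^{-c|x|}
\]
with $C(\omega,y)<\infty$. In particular, almost surely,
\[
\sup_{t\in\R}\sum_{x\in\Z^d}|x|^2\,\big|\big(e^{-itH}P_{[0,h)}(H)\delta_0\big)(x)\big|^2<\infty .
\]
\end{thm}

\begin{rmk}
These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{LSZ26}, which assume $0<\beta\leq1$ and $h>4d+1$ and, for $d\geq4$, also $h>h_0(d)$ and $\alpha>N$. We do not reprove the separate unique continuation theorem of that paper. Our proof uses the scarcity of the wells, so it does not give the result of \cite{LLZ26} on the standard ABM.
\end{rmk}

\subsection{New ingredients of proof}

Consider a block with $M$ wells, all within distance $R$ of its center. We show that the probability of an eigenvalue within $e^{-C_0R}$ of a given low energy is $\lesssim M\log R/R$. This is ample, because in the application $M$ is at most a power of $\log R$. The proof counts single-site flips in two ways.

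\begin{itemize}
\item A resonant configuration, with eigenfunction $\psi$, sends the weight
\[
\psi(x)^2\Big/\sum_{|y|\geq|x|}\psi(y)^2
\]
to the configuration obtained by flipping it at $x$. Inside the barrier each shell $|x|=r$ holds a fixed fraction of the remaining mass of $\psi$. So the total weight sent is $\gtrsim R$, however few sites carry $\psi$.

\item Any one configuration receives total weight $\lesssim M\log R$. Indeed, the eigenfunctions of its resonant neighbors are almost multiples of columns of one symmetric Green's function. The weight controls each column outside the radius of the flipped site, and symmetry then controls the whole matrix. Up to a bounded operator, this matrix has rank at most $M$. Comparing its trace with its Hilbert-Schmidt norm limits the number of such neighbors.
\end{itemize}

The choice of weights and the second step are, to our knowledge, new. The other ideas are borrowed. Counting on the Boolean cube entered the subject with \cite{Bou04}, and our flips are the rank-one perturbations of \cite{DS20}. The cone property is taken from \cite{LZ22,LSZ26}. That it can suffice for a Wegner estimate, when sites at many distances are used, is an insight of \cite{Imb21,LSZ26}. The rank inequality is classical; see \cite{Alo09} for other uses. The passage from the Wegner estimate to localization through separation of spectra follows \cite{JLMS85,FMSS85,vDK89,LSZ26}. We state its outcome as a bound on the products $\psi(y)\psi(x)$, in the manner of Germinet and Klein \cite{GK06}, which gives both theorems at once.

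\subsection{Notations}

Throughout,
\[
I=[0,4d+\beta],\qquad \kappa=h-4d-\beta>0 .
\]
For $B\subset\Z^d$, $H_B$ is the restriction of $H$ to $\ell^2(B)$ with Dirichlet boundary condition, and $\Sigma_B=\spec(H_B)\cap I$. Functions on $B$ are extended by zero. We write $\|\cdot\|$ for the $\ell^2$-norm or the operator norm, $\|\psi\|_B$ for the $\ell^2(B)$-norm, and $Q_L=Q_L(0)$. The distance to the empty set is $+\infty$. Numbered constants, and those implicit in $\lesssim$, depend only on $d,h,\beta$.

\subsection{Structure of the paper}

Section \ref{sec:trans} contains two deterministic estimates on eigenfunctions, and Section \ref{sec:wegner} proves the Wegner estimate. In these two sections $\mcW$ may be any subset of $\Z^d$. The hierarchical structure enters in Section \ref{sec:loc}, where Theorems \ref{thm:AL} and \ref{thm:DL} are proved.

\section{The transversality analysis}\label{sec:trans}

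We start with three consequences of the inequality $0\leq 2d-\Delta\leq4d$. First, $H_B-(2d+\beta/2)$ differs from $\Vhi$ by an operator of norm at most $2d+\beta/2$. Hence, for every $B\subset\Z^d$,
\begin{equation}\label{eq:gap}
\spec(H_B)\subset I\cup[h,\infty).
\end{equation}
Second, if $E\in I$ and $u\in\ell^2(B)$ vanishes on $\mcW$, then
\begin{equation}\label{eq:pos}
\langle u,(H_B-E)u\rangle\geq\sum_{x\in B}\big(\kappa+\beta\omega(x)\big)|u(x)|^2 .
\end{equation}
Third, taking $E=4d+\beta$ in \eqref{eq:pos} shows that no nonzero vector in the spectral subspace of $H_B$ for $I$ vanishes on $\mcW$. So for finite $B$,
\begin{equation}\label{eq:count}
\#\Sigma_B\leq\#(\mcW\cap B).
\end{equation}

\begin{Def}
Let $R\geq1$ be an integer. A cube $B=Q_L(z)$ is an \emph{$R$-block} if $L\geq2R$ and $\mcW\cap B\subset Q_{R-1}(z)$.
\end{Def}

In the rest of this section $B$ is an $R$-block centered at $0$, and $\psi\neq0$ is a real eigenfunction of $H_B$ with eigenvalue $\lambda\in I$. We write
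\[
T_r(\psi)=\sum_{|y|\geq r}\psi(y)^2 .
\]

\subsection{Cone property}

\begin{lem}\label{lem:cone}
There is a constant $C_1>0$ such that $\|\psi\|^2\leq e^{C_1R}\,T_{2R}(\psi)$.
\end{lem}

\begin{proof}
Let $x\in Q_{2R-1}$. The site $x'=x+(1,0,\dots,0)$ lies in $B$, and the eigenvalue equation at $x'$ reads
\[
\psi(x)=\big(2d+\Vhi(x')+\beta\omega(x')-\lambda\big)\psi(x')-\sum_{y\sim x',\ y\neq x}\psi(y).
\]
The moduli of the coefficients on the right add up to at most $\gamma^{-1}:=4d+h+\beta$. So some site $y$ with $y_1\geq x_1+1$ satisfies $|\psi(y)|\geq\gamma|\psi(x)|$. Repeating this step, we leave $Q_{2R-1}$ after at most $4R$ steps. Therefore $\psi(x)^2\leq\gamma^{-8R}T_{2R}(\psi)$. Summing over $x$ gives $\|\psi\|^2\leq\big(1+(4R)^d\gamma^{-8R}\big)T_{2R}(\psi)$.
\end{proof}

\subsection{The weights}

The annulus $A=\{x:\ R\leq|x|<2R\}$ lies in $B\setminus\mcW$, and $\#A\leq(4R)^d$. For $x\in A$, Lemma \ref{lem:cone} gives $T_{|x|}(\psi)\geq T_{2R}(\psi)>0$, so we may define
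\[
p_\psi(x)=\frac{\psi(x)^2}{T_{|x|}(\psi)}\in[0,1].
\]

\begin{lem}\label{lem:out}
We have $\sum_{x\in A}p_\psi(x)\geq c_1R$, where $c_1=\kappa^2/(\kappa^2+4d^2)$.
\end{lem}

\begin{proof}
Let $R\leq r<2R$ be an integer. Put $u=\psi\mathbf 1_{\{|x|>r\}}$ and $v=\psi\mathbf 1_{\{|x|=r\}}$. At the sites of $B$ with $|x|>r$, the eigenvalue equation says $(H_B-\lambda)u=\Delta v$. Since $u$ vanishes on $\mcW$, \eqref{eq:pos} gives
\[
\kappa\|u\|^2\leq\langle u,\Delta v\rangle\leq2d\,\|u\|\,\|v\| .
\]
Hence $\sum_{|x|=r}p_\psi(x)=\|v\|^2/(\|u\|^2+\|v\|^2)\geq c_1$. Now sum over $r$.
\end{proof}

\section{Wegner estimate on $\Z^d$ for $d\geq1$}\label{sec:wegner}

\begin{thm}[\textbf{Wegner estimate}]\label{thm:wegner}
Let $C_0=C_1+1$. There is a constant $R_0$ with the following property. If $R\geq R_0$ and $B$ is an $R$-block containing $M$ wells, then for every $E\in I$,
\[
\P\big(\dist(E,\Sigma_B)\leq e^{-C_0R}\big)\lesssim\frac{M\log R}{R}.
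\]
\end{thm}

\subsection{A preliminary lemma}

\begin{lem}\label{lem:rank}
Every real square matrix $S$ satisfies $(\tr S)^2\leq\rank S\cdot\sum_{x,y}S_{xy}^2$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto the range of $S$. Then $\tr S=\tr(PS)=\sum_{x,y}P_{xy}S_{xy}$, and $\sum_{x,y}P_{xy}^2=\rank S$. Apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of the Wegner estimate}

\begin{proof}[Proof of Theorem \ref{thm:wegner}]
We may assume that $B$ is centered at $0$ and, by \eqref{eq:count}, that $M\geq1$. Put
\[
c_2=\frac{\kappa}{2(\kappa+\beta)},\qquad \eta=(4R)^de^{-R},
\]
and choose $R_0\geq2$ so large that for $R\geq R_0$,
\begin{equation}\label{eq:eta}
8(4R)^d\eta^2\leq\beta^2\qquad\text{and}\qquad\eta\leq c_2\kappa .
\end{equation}

Let $\mcE\subset\{0,1\}^B$ be the event in the theorem. For each $\omega\in\mcE$, fix a real eigenfunction $\psi_\omega$ of $H_B(\omega)$ whose eigenvalue $\lambda_\omega\in I$ satisfies $|\lambda_\omega-E|\leq e^{-C_0R}$. For $x\in A$ set
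\[
p(\omega,x)=\begin{cases}p_{\psi_\omega}(x),&\omega\in\mcE,\\ 0,&\omega\notin\mcE.\end{cases}
\]
Let $\omega^x$ be $\omega$ with its value at $x$ flipped.

\begin{claim}\label{claim:in}
There is a constant $C_2\geq1$ such that for every $\omega\in\{0,1\}^B$ and every $K\geq1$, the set
\[
Y=\{x\in A:\ p(\omega^x,x)\geq1/K\}
\]
has at most $C_2MK$ elements.
\end{claim}

The theorem follows quickly from this claim. For fixed $\omega$, it says that the $j$-th largest of the numbers $p(\omega^x,x)$, $x\in A$, is at most $C_2M/j$. So their sum is at most $C_2M(1+\log\#A)$. Each map $\omega\mapsto\omega^x$ preserves $\P$. Together with Lemma \ref{lem:out}, this yields
\begin{equation}\label{eq:double}
c_1R\,\P(\mcE)\leq\sum_{x\in A}\E\,p(\omega,x)=\sum_{x\in A}\E\,p(\omega^x,x)\leq C_2M\big(1+d\log(4R)\big),
\end{equation}
as required.

\begin{proof}[Proof of Claim \ref{claim:in}]
Let $n=\#Y$. Since $n\leq(4R)^d$, we may assume that $n\geq1$ and $K\leq(4R)^d$. Write $D=H_B(\omega)-E$. For $x\in Y$ we have $\omega^x\in\mcE$ and $\psi_{\omega^x}(x)\neq0$, so we can put
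\[
u_x=\psi_{\omega^x}/\psi_{\omega^x}(x).
\]
The definition of $Y$ and Lemma \ref{lem:cone} give
\begin{equation}\label{eq:ux}
u_x(x)=1,\qquad\sum_{|y|\geq|x|}u_x(y)^2\leq K,\qquad 1\leq\|u_x\|^2\leq Ke^{C_1R}.
\end{equation}
The operators $H_B(\omega)$ and $H_B(\omega^x)$ differ only in their diagonal entry at $x$. Hence
\begin{equation}\label{eq:green}
Du_x=\sigma_x\beta\,\delta_x+f_x,\qquad\sigma_x=2\omega(x)-1,\qquad f_x=(\lambda_{\omega^x}-E)\,u_x .
\end{equation}
For $x,y\in Y$, \eqref{eq:ux} shows that
\begin{equation}\label{eq:err}
\|f_x\|\leq\|f_x\|\,\|u_y\|\leq e^{-C_0R}Ke^{C_1R}\leq\eta .
\end{equation}

\smallskip
\noindent\textbf{(Step 1: symmetry.)}
Insert \eqref{eq:green} into the identity $\langle u_y,Du_x\rangle=\langle u_x,Du_y\rangle$. By \eqref{eq:err},
\[
|u_x(y)|\leq|u_y(x)|+2\eta/\beta\qquad\text{for }x,y\in Y.
\]
In the sum of $u_x(y)^2$ over $x,y\in Y$, the pairs with $|y|\geq|x|$ contribute at most $nK$, by \eqref{eq:ux}. For the other pairs we use $u_x(y)^2\leq2u_y(x)^2+8\eta^2/\beta^2$ and then apply \eqref{eq:ux} to $u_y$. With \eqref{eq:eta}, we obtain
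\begin{equation}\label{eq:HS}
\sum_{x,y\in Y}u_x(y)^2\leq3nK+8n^2\eta^2/\beta^2\leq4nK .
\end{equation}

\smallskip
\noindent\textbf{(Step 2: reduction to rank $M$.)}
Let $G=(H_{B\setminus\mcW}(\omega)-E)^{-1}$, extended by zero to an operator on $\ell^2(B)$. By \eqref{eq:pos}, $G$ exists and $\|G\|\leq1/\kappa$. If $u$ vanishes on $\mcW$, then $GDu=u$. So the operator $1-GD$ has rank at most $M$. Put
\[
v_x=(1-GD)u_x=u_x-\sigma_x\beta\,G\delta_x-Gf_x .
\]
Then the matrix $S=(v_x(y))_{x,y\in Y}$ also has rank at most $M$. Since $\eta\leq\beta$, we have $\|v_x-u_x\|\leq2\beta/\kappa$, and \eqref{eq:HS} gives
\begin{equation}\label{eq:HS2}
\sum_{x,y\in Y}S_{xy}^2\leq8\big(1+\beta^2/\kappa^2\big)nK .
\end{equation}

\smallskip
\noindent\textbf{(Step 3: the diagonal.)}
Let $x\in Y$ and $g=G\delta_x$. The function $g$ vanishes on $\mcW$, so \eqref{eq:pos} gives
\[
g(x)=\langle g,Dg\rangle\geq\big(\kappa+\beta\omega(x)\big)g(x)^2 .
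\]
Thus $0\leq g(x)\leq1/(\kappa+\beta\omega(x))$. If $\omega(x)=0$, then $\sigma_x\beta g(x)\leq0$. If $\omega(x)=1$, then $\sigma_x\beta g(x)\leq\beta/(\kappa+\beta)$. In both cases, by \eqref{eq:err} and \eqref{eq:eta},
\[
S_{xx}=1-\sigma_x\beta g(x)-(Gf_x)(x)\geq\frac{\kappa}{\kappa+\beta}-\frac{\eta}{\kappa}\geq c_2 .
\]
So $\tr S\geq c_2n$. Lemma \ref{lem:rank} and \eqref{eq:HS2} now give
\[
c_2^2n^2\leq8\big(1+\beta^2/\kappa^2\big)MnK,
\]
which is the claim with $C_2=8(1+\beta^2/\kappa^2)/c_2^2$.
\end{proof}

This completes the proof of Theorem \ref{thm:wegner}.
\end{proof}

\begin{rmk}
Suppose instead that $\P(\omega(x)=1)=\theta\in(0,1)$. A flip then changes the probability of a configuration by a factor of at most $\max\{\theta/(1-\theta),(1-\theta)/\theta\}$. The equality in \eqref{eq:double} becomes an inequality with this factor, and nothing else changes. So Theorems \ref{thm:AL} and \ref{thm:DL} hold for every $\theta\in(0,1)$.
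\end{rmk}

\section{Elimination of the energy and proof of localization}\label{sec:loc}

If $\mcW$ is empty, then $H\geq h$ and both theorems are trivial. So we fix a well $w_0$. Recall that $d_k=d_0^{\alpha^k}$, and in particular $d_k/d_{k+1}\to0$.

\subsection{Eliminating the energy}

The next lemma is all that we need from Definition \ref{def:hier}.

\begin{lem}\label{lem:geom}
For all large $k$ there is a set $Z_k\subset Q_{12d_{k+1}}(w_0)$ of at most $N$ wells, with $w_0\in Z_k$, such that:
\begin{enumerate}
\item[(i)] the cubes $Q_{12d_k}(z)$, $z\in Z_k$, cover $\mcW\cap Q_{12d_{k+1}}(w_0)$;
\item[(ii)] distinct points of $Z_k$ are at distance at least $2d_{k+1}$;
\item[(iii)] for $z\in Z_k$, the set $\mcW\cap Q_{d_{k+1}}(z)$ lies in $Q_{12d_k}(z)$ and has at most $M_k$ points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=Q_{13d_{k+1}}(w_0)$. For large $k$ we have $U\subset\Lambda_{k+2}(0)$ and $13d_{k+1}<2d_{k+2}$. So every well in $U$ belongs to the piece $C$ of $\mcW\cap\Lambda_{k+2}(0)$ that contains $w_0$. This piece lies in a block $\Lambda_{k+1}(j)$ in which $\Vhi$ is $(k+1,N)$-hierarchical. That block contains $w_0$, so it lies in $Q_{12d_{k+1}}(w_0)\subset U$. Therefore
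\[
\mcW\cap U=C=\mcW\cap\Lambda_{k+1}(j).
\]
By Definition \ref{def:hier} and \eqref{eq:Mk}, this set splits into at most $N$ pieces at mutual distances at least $2d_{k+1}$, each with diameter at most $12d_k$ and at most $M_k$ points. Let $Z_k$ consist of one point from each nonempty piece, with $w_0$ among them. Then (i) and (ii) hold. For $z\in Z_k$ we have $Q_{d_{k+1}}(z)\subset U$, so all wells in this cube belong to the piece of $z$. This gives (iii).
\end{proof}

For $z\in Z_k$ put
\[
B_k(z)=Q_{L_k}(z),\qquad L_k=\lfloor d_{k+1}/2\rfloor,\qquad R_k=\lceil13d_k\rceil,\qquad\varepsilon_k=e^{-C_0R_k}.
\]
For large $k$ these cubes are disjoint $R_k$-blocks, and each contains at most $M_k$ wells.

\begin{lem}[\textbf{Separation of spectra}]\label{lem:sep}
Almost surely, for all large $k$,
\begin{equation}\label{eq:sep}
\dist\big(\Sigma_{B_k(w_0)},\Sigma_{B_k(z)}\big)>\varepsilon_k\qquad\text{for all }z\in Z_k\setminus\{w_0\}.
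\end{equation}
\end{lem}

\begin{proof}
Condition on $\omega$ in $B_k(w_0)$. This fixes the set $\Sigma_{B_k(w_0)}\subset I$, which has at most $M_k$ points by \eqref{eq:count}. Apply Theorem \ref{thm:wegner} to each of these energies and each of the other blocks. It shows that \eqref{eq:sep} fails with probability $\lesssim NM_k^2\log R_k/R_k$. This is summable, because $M_k$ grows at most exponentially in $k$ while $R_k\geq d_0^{\alpha^k}$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

From now on we fix an $\omega$ for which \eqref{eq:sep} holds for all large $k$. The rest of the proof is deterministic. Let $\mu=\log(1+\kappa/2d)>0$.

\begin{lem}\label{lem:barrier}
Suppose that $\psi:\Z^d\to\mathbb C$ solves $H\psi=E\psi$ with $E\in I$. Then for every $x\in\Z^d$ and every integer $n\geq0$,
\[
|\psi(x)|\leq\max\Big\{e^{-\mu n}\max_{Q_n(x)}|\psi|,\ \max_{\mcW\cap Q_n(x)}|\psi|\Big\},
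\]
where a maximum over the empty set is $0$.
\end{lem}

\begin{proof}
If $x\notin\mcW$, the equation at $x$ gives $(2d+\kappa)|\psi(x)|\leq\sum_{y\sim x}|\psi(y)|$. So $|\psi(x)|\leq e^{-\mu}|\psi(y)|$ for some $y\sim x$. Repeat this until a well is reached or $n$ steps have been made.
\end{proof}

\begin{prop}\label{prop:prod}
Let $c=\mu/144$. For all $y\in\Z^d$ and $\nu\geq0$ there is $C=C(\omega,y,\nu)<\infty$ with the following property. If $H\psi=E\psi$ with $E\in I$, and $|\psi(x)|\leq(1+|x|)^\nu$ for all $x$, then
\[
|\psi(y)\psi(x)|\leq Ce^{-c|x|}\qquad\text{for all }x\in\Z^d .
\]
\end{prop}

\begin{proof}
In this proof ``large $k$'' means $k\geq k_1$, where $k_1$ may depend on $\omega,y,\nu$ and the model, but not on $E$ or $\psi$. For large $k$ we have $y\in B_k(w_0)$, and
\begin{equation}\label{eq:poly}
|\psi|\leq(14d_{k+1})^\nu\qquad\text{on }Q_{d_{k+1}}(z),\quad z\in Z_k .
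\end{equation}

Let $z\in Z_k$, $B=B_k(z)$ and $n=\lfloor d_{k+1}/4\rfloor$. If $|x-z|=L_k+1$ and $k$ is large, then $Q_n(x)$ lies in $Q_{d_{k+1}}(z)\setminus Q_{12d_k}(z)$, and so contains no well by Lemma \ref{lem:geom}(iii). Lemma \ref{lem:barrier} and \eqref{eq:poly} give $|\psi(x)|\leq(14d_{k+1})^\nu e^{-\mu n}$ at these sites. On $B$ we have $(H_B-E)(\psi\mathbf 1_B)=\Delta(\psi\mathbf 1_{\Z^d\setminus B})$, and the right side involves only these values of $\psi$. Hence, for large $k$,
\begin{equation}\label{eq:quasi}
\dist(E,\spec H_B)\,\|\psi\|_B\leq\|(H_B-E)(\psi\mathbf 1_B)\|\leq e^{-\mu d_{k+1}/5}.
\end{equation}

Now let $z\neq w_0$. By \eqref{eq:sep}, at least one of the sets $\Sigma_{B_k(w_0)}$ and $\Sigma_{B_k(z)}$ is at distance at least $\varepsilon_k/2$ from $E$. By \eqref{eq:gap}, the remaining eigenvalues of both blocks are at distance at least $\kappa\geq\varepsilon_k/2$ from $E$. So \eqref{eq:quasi} yields
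\[
\min\big\{\|\psi\|_{B_k(w_0)},\ \|\psi\|_{B_k(z)}\big\}\leq2e^{C_0R_k-\mu d_{k+1}/5}.
\]
Since $R_k=o(d_{k+1})$, this and \eqref{eq:poly} show that for large $k$,
\begin{equation}\label{eq:two}
|\psi(y)\psi(w)|\leq e^{-\mu d_{k+1}/6}\qquad\text{for all }w\in B_k(z),\ z\in Z_k\setminus\{w_0\}.
\end{equation}

Every well $w$ outside $Q_{12d_{k_1}}(w_0)$ satisfies $12d_k<|w-w_0|\leq12d_{k+1}$ for some $k\geq k_1$. By Lemma \ref{lem:geom}(i), it lies in $B_k(z)$ for some $z\in Z_k\setminus\{w_0\}$. Then \eqref{eq:two} gives $|\psi(y)\psi(w)|\leq e^{-\mu|w-w_0|/72}$. For the finitely many other wells we use the polynomial bound on $\psi$. Thus
\[
|\psi(y)\psi(w)|\leq C'e^{-\mu|w|/72}\qquad\text{for all }w\in\mcW,
\]
with $C'=C'(\omega,y,\nu)$. Finally, for an arbitrary $x$, apply Lemma \ref{lem:barrier} with $n=\lfloor|x|/2\rfloor$. All points $w$ of $Q_n(x)$ satisfy $|x|/2\leq|w|\leq2|x|$, so
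\[
|\psi(y)\psi(x)|\leq\max\Big\{(1+|y|)^\nu(1+2|x|)^\nu e^{-\mu\lfloor|x|/2\rfloor},\ C'e^{-\mu|x|/144}\Big\}\leq Ce^{-c|x|}.\qedhere
\]
\end{proof}

\subsection{Proof of Anderson localization}

We use Shnol's theorem in the following form; see \cite[Proposition 7.4]{Kir08}. For a discrete Schr\"odinger operator $H$ on $\ell^2(\Z^d)$ with bounded real potential, there is a Borel set $\mathcal S\subset\R$ with $P_{\R\setminus\mathcal S}(H)=0$ such that, for every $E\in\mathcal S$, the equation $H\psi=E\psi$ has a nonzero polynomially bounded solution.

\begin{proof}[Proof of Theorem \ref{thm:AL}]
By \eqref{eq:gap}, the spectrum of $H$ in $[0,h)$ lies in $I$. Let $\psi\neq0$ be a polynomially bounded solution with energy $E\in I$, and choose $y$ with $\psi(y)\neq0$. Proposition \ref{prop:prod}, applied to a multiple of $\psi$, shows that $|\psi(x)|=O(e^{-c|x|})$. In particular, every eigenfunction with energy in $I$ decays exponentially, and every point of $\mathcal S\cap I$ is an eigenvalue. There are only countably many eigenvalues, and $P_I(H)=P_{\mathcal S\cap I}(H)$. So the spectrum in $I$ is pure point.
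\end{proof}

\subsection{Proof of dynamical localization}

\begin{proof}[Proof of Theorem \ref{thm:DL}]
By Theorem \ref{thm:AL}, the range of $P_{[0,h)}(H)$ has an orthonormal basis of eigenfunctions $\varphi_j$ with energies in $I$. Put $a_j=\sup_x(1+|x|)^{-d}|\varphi_j(x)|>0$. Bessel's inequality gives
\[
\sum_ja_j^2\leq\sum_{x\in\Z^d}(1+|x|)^{-2d}\sum_j|\varphi_j(x)|^2\leq\sum_{x\in\Z^d}(1+|x|)^{-2d}<\infty .
\]
Apply Proposition \ref{prop:prod} with $\nu=d$ to each $\varphi_j/a_j$. For all $t\in\R$ we get
\[
\big|\big(e^{-itH}P_{[0,h)}(H)\delta_y\big)(x)\big|\leq\sum_j|\varphi_j(y)\varphi_j(x)|\leq C(\omega,y,d)\,e^{-c|x|}\sum_ja_j^2 .
\]
This is the first assertion. The second follows by taking $y=0$, squaring, and summing against $|x|^2$.
\end{proof}

\begin{thebibliography}{JLMS85}

\bibitem[Alo09]{Alo09}
N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 18:3--15, 2009.

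\bibitem[And58]{And58}
P.~W. Anderson. Absence of diffusion in certain random lattices. \emph{Phys. Rev.}, 109(5):1492--1505, 1958.

\bibitem[BK05]{BK05}
J.~Bourgain and C.~E. Kenig. On localization in the continuous Anderson-Bernoulli model in higher dimension. \emph{Invent. Math.}, 161(2):389--426, 2005.

\bibitem[Bou04]{Bou04}
J.~Bourgain. On localization for lattice Schr\"odinger operators involving Bernoulli variables. In \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1850, pages 77--99. Springer, 2004.

\bibitem[CKM87]{CKM87}
R.~Carmona, A.~Klein, and F.~Martinelli. Anderson localization for Bernoulli and other singular potentials. \emph{Comm. Math. Phys.}, 108(1):41--66, 1987.

\bibitem[DS20]{DS20}
J.~Ding and C.~K. Smart. Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice. \emph{Invent. Math.}, 219(2):467--506, 2020.

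\bibitem[FMSS85]{FMSS85}
J.~Fr\"ohlich, F.~Martinelli, E.~Scoppola, and T.~Spencer. Constructive proof of localization in the Anderson tight binding model. \emph{Comm. Math. Phys.}, 101(1):21--46, 1985.

\bibitem[FS83]{FS83}
J.~Fr\"ohlich and T.~Spencer. Absence of diffusion in the Anderson tight binding model for large disorder or low energy. \emph{Comm. Math. Phys.}, 88(2):151--184, 1983.

\bibitem[GK06]{GK06}
F.~Germinet and A.~Klein. New characterizations of the region of complete localization for random Schr\"odinger operators. \emph{J. Stat. Phys.}, 122(1):73--94, 2006.

\bibitem[IM16]{IM16}
J.~Z. Imbrie and R.~Mavi. Level spacing for non-monotone Anderson models. \emph{J. Stat. Phys.}, 162(6):1451--1484, 2016.

\bibitem[Imb21]{Imb21}
J.~Z. Imbrie. Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder. \emph{Rev. Math. Phys.}, 33(8):2150024, 2021.

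\bibitem[JLMS84]{JLMS84}
G.~Jona-Lasinio, F.~Martinelli, and E.~Scoppola. Quantum particle in a hierarchical potential with tunnelling over arbitrarily large scales. \emph{J. Phys. A}, 17(12):L635--L638, 1984.

\bibitem[JLMS85]{JLMS85}
G.~Jona-Lasinio, F.~Martinelli, and E.~Scoppola. Multiple tunnelings in $d$ dimensions: a quantum particle in a hierarchical potential. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 42(1):73--108, 1985.

\bibitem[Kir08]{Kir08}
W.~Kirsch. An invitation to random Schr\"odinger operators. In \emph{Random Schr\"odinger operators}, Panor. Synth\`eses 25, pages 1--119. Soc. Math. France, 2008.

\bibitem[LLZ26]{LLZ26}
L.~Li, S.~Liu, and L.~Zhang. Localization near the edge for the lattice Anderson-Bernoulli model in general dimension. arXiv:2609.30209, 2026.

\bibitem[LSZ26]{LSZ26}
S.~Liu, Y.~Shi, and Z.~Zhang. Anderson localization for the hierarchical Anderson-Bernoulli model on $\Z^d$. arXiv:2604.18989, 2026.

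\bibitem[LZ22]{LZ22}
L.~Li and L.~Zhang. Anderson-Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle. \emph{Duke Math. J.}, 171(2):327--415, 2022.

\bibitem[vDK89]{vDK89}
H.~von Dreifus and A.~Klein. A new proof of localization in the Anderson tight binding model. \emph{Comm. Math. Phys.}, 124(2):285--299, 1989.

\end{thebibliography}

\end{document}
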